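\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\wm{\widehat{M}}
\newcommand\wn{\widehat{N}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Str{\operatorname{Str}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Rea{\operatorname{Re}}
\newcommand\gap{\operatorname{gap}}
\newcommand\sfl{\operatorname{sf}}
\newcommand\diag{\operatorname{diag}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\tD{\widetilde{\mathcal D}}
\newcommand\bA{\mathbb A}
\newcommand\bB{\mathbb B}
\newcommand\bF{\mathbb F}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\ve{\varepsilon}
\newcommand\be{\mathbf e}
\newcommand\AS{\langle\widehat A(T\mathcal F)\ch(\nabla^V),\omega_\Phi\rangle}
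\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Higher eta invariants for arbitrary groups]
{Higher eta invariants and index theory on foliated bundles, for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wm\to T$ be a $\Gamma$-equivariant fibration with boundary. Leichtnam and Piazza gave a higher Atiyah--Patodi--Singer formula for equivariant families of Dirac operators on $\wm$, assuming that $\Gamma$ has polynomial growth and that the boundary family is invertible. We remove both assumptions. For every finitely generated group and every action, the boundary family has smoothing perturbations whose spectral gap dominates any prescribed exponential weight. For each of them the higher eta invariant converges and the index formula holds, for closed graded traces of at most exponential growth. No perturbation is needed if the boundary family has a gap above an explicit threshold. The threshold is optimal up to a factor $2$: below half of it the unperturbed eta integral can diverge, already for $\Gamma=\ZZ$. For a-T-menable and hyperbolic groups we compute the higher indices of the usual $C^*$-index class for every positive gap, using a renormalized eta invariant.
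\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction and main results}}

Let $\Gamma$ be a finitely generated group acting on a closed manifold $T$. Let $\wm\to T$ be an equivariant fibration, with $\Gamma$ acting freely, properly and cocompactly on $\wm$. The fibers define a foliation $\mathcal F$ of $M=\wm/\Gamma$. When $M$ is closed, Connes' theorem \cite{Co} computes the higher indices of an equivariant family $D$ of Dirac operators, and Gorokhovsky and Lott \cite{GL} proved it by a superconnection. Nothing is assumed there about $\Gamma$. When $M$ has a boundary, the formula contains a higher eta invariant of the boundary family $D_0$. This is an integral over all times, and the known theorems need hypotheses to make it converge.

\smallskip
For $\Gamma=\{e\}$ the formula is due to Bismut and Cheeger \cite{BC}. Melrose and Piazza \cite{MP} removed the invertibility of $D_0$ by means of spectral sections and trivializing perturbations.

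\smallskip
For $T$ a point, the eta invariant is due to Lott \cite{Lo} and the formula to Leichtnam and Piazza \cite{LP2,LP3}. It is known for cocycles that extend to suitable holomorphically closed subalgebras of $C^*_r\Gamma$ \cite{Wa,GMP}. For arbitrary groups and cocycles of exponential growth, Chen, Wang, Xie and Yu \cite{CWXY} and Wang, Xie and Yu \cite{WXY} obtain formulas when $D_0$ has a sufficiently large spectral gap.

\smallskip
For general $T$ and $\Gamma$, the main theorem of Leichtnam and Piazza \cite[Theorem 4]{LP} assumes that $D_0$ is $L^2$-invertible (Hypothesis A) and that $\Gamma$ is virtually nilpotent (Hypothesis B). Hypothesis A was removed in \cite{LP4} at the level of the index class. Moriyoshi and Piazza \cite{MoP} did without Hypothesis B for one cocycle, the Godbillon--Vey cocycle.

\smallskip
{\it In this paper we prove the higher index formula with neither Hypothesis A nor Hypothesis B.}

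\medskip
The paper is organized as follows. In Section \ref{s:data} we call a smoothing operator $A$ of finite propagation {\it $\kappa$-admissible} if $(D_0+A)^2$ remains positive after conjugation by weights of exponential rate at most $\kappa$. In Section \ref{s:exist} we prove that such perturbations always exist (Theorem \ref{t:exist}). This is the main new point. The trivializing perturbations of \cite{MP,LP4} come from the vanishing of the boundary index, and their gap is not controlled in terms of their propagation. We use the bounding manifold itself to make the gap arbitrarily large while the propagation stays bounded.

In Section \ref{s:forms} we attach a number $\kappa_\Phi\ge0$ to each closed graded trace $\Phi$ of at most exponential growth, and we define the eta invariant $\widetilde\eta_\Phi(D_0,A)$. In Section \ref{s:index} we define an index class in the $K$-theory of a Banach subalgebra $\cB_\kappa$ of $C^0(T)\rtimes_r\Gamma$, and we pair it with $\Phi$. Section \ref{s:main} contains the main result, Theorem \ref{t:main}:

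\smallskip
\noindent{\it for every group $\Gamma$, every action on $T$, every $\kappa>\kappa_\Phi$ and every $\kappa$-admissible $A$,}
\begin{equation}\label{e:main}
\Ind_\Phi(D^+,A)=\AS-\tfrac12\,\widetilde\eta_\Phi(D_0,A).
\end{equation}
The interior term is that of \cite{LP}, and so is the eta invariant when $A=0$. As far as we know, the result is new even when $T$ is a point.

\smallskip
Section \ref{s:inv} asks whether Hypothesis A alone allows the choice $A=0$. There are three answers.
\begin{itemize}
\item It does if the gap of $D_0$ exceeds an explicit threshold (Corollary \ref{c:gap}). For an isometric action the threshold vanishes when $\Gamma$ and $\Phi$ have subexponential growth. It also vanishes for isometric actions of arbitrary groups when $\Phi$ is an invariant closed current.
\item In general it does not. For $\ZZ$ acting on a torus by an Anosov map, the unperturbed eta integral can be $-\infty$, with a gap arbitrarily close to half the threshold (Theorem \ref{t:div}). This example satisfies Hypotheses A and B. So the convergence asserted in \cite[\S5.3]{LP} (we use the version of August 2003) can fail for non-isometric actions. The estimates given there do not control the derivatives of the heat kernel along $T$.
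\item If $\Gamma$ is a-T-menable or hyperbolic, one can always choose $A$ without changing the $C^*$-index class. This gives a formula for every action and every positive gap (Theorem \ref{t:small}). In particular it gives a valid form of \cite[Theorem 4]{LP} for non-isometric actions.
\end{itemize}

We do not treat general \'etale groupoids, or traces of faster than exponential growth. For a general group we do not claim that the higher index depends only on the $C^*$-index class. That is a statement of Novikov type, and a failure of rational injectivity of the reduced assembly map has been announced in \cite{OAI}.

Several tools are borrowed. That a large gap compensates for exponential growth is the idea of \cite{CWXY,WXY}, and the weighted heat estimates follow Davies \cite{Da}. Section \ref{s:exist} combines a domain wall operator, as in \cite{FF}, with almost involutions of bounded propagation, as in the controlled $K$-theory of Yu \cite{Yu}. The finite rank stabilization in Section \ref{s:index} is that of the Atiyah--Singer family index theorem. The local index theorem is quoted from \cite{GL}.

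\section{{\bf $\Gamma$-equivariant fibrations and exponential weights}}\label{s:data}

\subsection{Geometric data}
Let $|\cdot|$ be a word length on $\Gamma$, and let $T$ be connected. The fibers of $\wm\to T$ are even-dimensional and have nonempty boundary. We put $\wn=\pa\wm$. We fix a vertical metric, a vertical spin structure, a Hermitian bundle $\widehat V$ with connection, and a horizontal distribution. All are $\Gamma$-invariant and of product type near $\wn$.

Let $X$ be obtained by attaching $[0,\infty)\times\wn$ to $\wm$. Extend the coordinate $x$ of the cylinder to an invariant function which is $\le0$ on $\wm$. The twisted Dirac family $D$ acts on a graded bundle $E$. On the cylinder $E=E_0\otimes\CC^2$ and
$$D=J\pa_x+\sigma D_0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The grading is $\Upsilon=J\sigma$, so $D^+=-\pa_x+D_0$. We write
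$$\gap(D_0)=\inf_\theta\,\inf\operatorname{spec}|D_0(\theta)|.$$
Hypothesis A says that $\gap(D_0)>0$. It is not assumed before Section \ref{s:inv}.

Fix a smooth function $h\ge0$ on $X$, compactly supported on $\wm$ and independent of $x$ near the cylinder, whose translates $h_\gamma=\gamma\cdot h$ add up to $1$. Fix also a smooth increasing function $\zeta$ on $\RR$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

Put $\cA=C^\infty(T)\rtimes\Gamma$ and $\cC=C^0(T)\rtimes_r\Gamma$. An {\it operator} is an invariant family of operators on the fibers, and $\|K\|=\sup_\theta\|K(\theta)\|$. The words {\it compact} and {\it Fredholm} refer to the Hilbert $\cC$-modules of sections \cite[\S2.4]{LP}. We write $H$ for the module of $L^2$-sections of $E_0$ over $\wn$.

We regard $\cA^p$ as a space of sections over $T\times\Gamma\times\{1,\dots,p\}$. This is a fibration with discrete fibers, on which we put $D=0$, $x=0$, and $h$ equal to the characteristic function of $\gamma=e$. An operator from $\cA^p$ is then given by $p$ sections.

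\subsection{Weights and propagation}
Put $\rho=\sum_\gamma|\gamma|h_\gamma$. The vertical derivatives of $\rho$ are bounded, and $\rho=|\gamma|+O(1)$ on the support of $h_\gamma$. Let $c_\rho$ be the supremum on $\wn$ of the length of the vertical gradient of $\rho$. For a function $w$ write $K_w=e^wKe^{-w}$, and put
$$\|K\|_\kappa=\sup_{|\mu|\le\kappa}\|K_{\mu\rho}\|,\qquad H^r_{\mu,a}=e^{-\mu\rho-ax}H^r,$$
where $H^r$ is the Sobolev space of a fiber. The fibers have uniformly bounded geometry.

Let $\cB_\kappa\subset\cC$ be the completion of $\cA$ for $\|\cdot\|_\kappa$. Let $\ell^1_\kappa$ be its completion for $\sum e^{\kappa|g|}\|a_g\|_\infty$, and let $v_\Gamma$ be the exponential growth rate of the balls of $\Gamma$. Since $e^{\kappa|g|}\|a_g\|_\infty\le\|a\|_\kappa$, we have
\begin{equation}\label{e:incl}
\ell^1_\kappa\subset\cB_\kappa\subset\ell^1_{\kappa'}\qquad(0\le\kappa'<\kappa-v_\Gamma).
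\end{equation}

We say that $K$ has {\it propagation at most $R$} if $h_\gamma Kh_{\gamma g}=0$ for $|g|>R$. Let $\Psi^{-\infty}_c$ be the algebra of operators on $\wn$ with smooth kernel and finite propagation. Its norm closure is the algebra of compact operators on $H$.

\begin{lemma}\label{l:prop}
If $K$ has propagation at most $R$, then $\|K\|_\kappa\le C(\kappa,R)\|K\|$. If moreover $K$ is a compact operator on $H$, it is a norm limit of elements of $\Psi_c^{-\infty}$ whose propagation is bounded in terms of $R$.
\end{lemma}
\begin{proof}
We have $K=\sum_{|g|\le R}K^g$ with $K^g=\sum_\gamma h_\gamma Kh_{\gamma g}$. After conjugation by $e^{\mu\rho}$, the operator $K^g$ takes the form $\sum_\gamma h_\gamma^{1/2}K'_\gamma h_{\gamma g}^{1/2}$ with $\|K_\gamma'\|\le C(\kappa,R)\|K\|$. The norm of this sum is at most $\sup\|K'_\gamma\|$, because $\sum h_\gamma=1$. For the second claim, apply the bounded map $S\mapsto\sum_{|g|\le R}S^g$ to approximations of $K$.
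\end{proof}

\begin{lemma}\label{l:rellich}
Given $\kappa$, $R$ and $\ve>0$, there is an operator $\iota:\cA^p\to C_c^\infty(X,E^\pm)$ with $\|\iota\|\le1$ such that
$$\|(1-\iota\iota^*)u\|_{H^0_{\mu,a}}\le\ve\|u\|_{H^1_{\mu,a}}\qquad(|\mu|\le\kappa,\ |a|\le1)$$
for $u$ supported in $\{x\le R\}$. The propagation of $\iota$ is bounded independently of $\kappa,R,\ve$. On a cocompact fibration without boundary the same holds for all $u$.
\end{lemma}
\begin{proof}
Choose finitely many functions $\varphi_i$, supported in small coordinate boxes that meet the support of $h$, with $\sum_{i,\gamma}(\gamma\cdot\varphi_i)^2\le1$ and equality on $\{x\le R\}$. In a unitary trivialization of the $i$-th box, let $P_i$ project onto finitely many vertical Fourier modes $e_{ij}$. Let $\iota$ be given by the sections $\varphi_ie_{ij}$. Then $\iota\iota^*=\sum_{i,\gamma}\gamma\cdot(\varphi_iP_i\varphi_i)\le1$. The operators $(1-P_i)\varphi_i:H^1\to L^2$ tend to $0$ as the number of modes grows. The boxes and their translates have bounded overlap, and the weight varies by a bounded factor on each of them. The estimate follows.
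\end{proof}

\subsection{Admissible perturbations}
We write $\Rea K\ge\delta$ if $\Rea\langle Ku,u\rangle\ge\delta\|u\|^2$ for all compactly supported smooth sections on all fibers.

\begin{definition}
An operator $A\in\Psi_c^{-\infty}$ is $\kappa$-admissible if there is $\delta>0$ such that $\Rea\big((D_0+A)^2\big)_{\mu\rho}\ge\delta$ for all $|\mu|\le\kappa$.
\end{definition}

We do not require $A$ to be self-adjoint. Since
\begin{equation}\label{e:davies}
\Rea (D_0^2)_w=D_0^2-|dw|^2,
\end{equation}
the choice $A=0$ is $\kappa$-admissible when $\gap(D_0)>c_\rho\kappa$.

\begin{theorem}\label{t:exist}
For every $\kappa\ge0$ the boundary family $D_0$ has a self-adjoint $\kappa$-admissible perturbation.
\end{theorem}

\section{{\bf Existence of admissible perturbations}}\label{s:exist}

Fix a real even function $\varphi$ with $\widehat\varphi\in C_c^\infty(\RR)$ and $|\varphi|\le\varphi(0)=1$. Let $\chi$ be the odd function with $\chi(+\infty)=1$ whose derivative is a multiple of $\varphi^2$. Put
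$$G=\chi(D_0),\qquad c_0=\tfrac12\inf_t\,(t^2+\varphi(t)^4)>0.$$
By finite propagation speed, $G$ has finite propagation. It is a pseudodifferential operator of order $0$, and its principal symbol is the sign of the symbol of $D_0$.

\subsection{Almost involutions}

\begin{lemma}\label{l:inv}
Let $S\in\Psi_c^{-\infty}$, put $F=G+S$, and assume $\|F^2-1\|_\kappa\le c_0$. Then for all large $L$ the operator
$$A_L=L\big(G\,\varphi(D_0/L)^2+S\big)\in\Psi^{-\infty}_c$$
is $\kappa$-admissible, with $\delta=c_0L^2/2$.
\end{lemma}
\begin{proof}
Put $\varphi_L(t)=\varphi(t/L)$ and $b(t)=t+L\chi(t)\varphi_L(t)^2$. Then $B=D_0+A_L$ equals $b(D_0)+LS$. For $L\ge1$ all operators below have uniformly bounded propagation, so by Lemma \ref{l:prop} error terms may be measured in $\|\cdot\|_\kappa$.

Since $S$ is smoothing and $|1-\varphi_L^2|\le C|t|/L$, we have $b(D_0)S=LGS+O(1)$, and likewise on the other side. Using $GS+SG+S^2=(F^2-1)+(1-G^2)$ we get
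$$B^2=D_0^2+f_L(D_0)+L^2(F^2-1)+O(L),$$
$$f_L=2Lt\chi\varphi_L^2+L^2\varphi_L^4+L^2(1-\chi^2)(1-\varphi_L^4).$$
The three terms of $f_L$ are nonnegative, so $t^2+f_L(t)\ge2c_0L^2$.

The function $f_L$ is Schwartz, $\widehat{f_L}$ is supported in a fixed interval, and $\|f_L'\|_{L^2}=O(L^{3/2})$. For $w=\mu\rho$ with $|\mu|\le\kappa$, the difference $(D_0)_w-D_0$ is bounded. Hence $\|(e^{i\xi D_0})_w-e^{i\xi D_0}\|\le C|\xi|$ on that interval, and
$$\|f_L(D_0)_w-f_L(D_0)\|\le C\int|\xi\,\widehat{f_L}(\xi)|\,d\xi=O(L^{3/2}).$$
With \eqref{e:davies} this gives $\Rea(B^2)_w\ge c_0L^2-O(L^{3/2})$.
\end{proof}

\subsection{Sections of high frequency}

\begin{lemma}\label{l:high}
Let $p\ge1$, let $\ve>0$, and let $K$ be a compact operator defined on $H$. There is $U=(U_+,U_-):\cA^p\oplus\cA^p\to C_c^\infty(\wn,E_0)$ with
$$\|U^*U-1\|\le\ve,\qquad\|GU_\pm\mp U_\pm\|\le\ve,\qquad\|KU\|\le\ve.$$
Its propagation is bounded independently of $p$, $\ve$ and $K$.
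\end{lemma}
\begin{proof}
Choose finitely many coordinate boxes $O_i\subset\wn$, each disjoint from its own translates, whose projections cover $T$. On $O_i$ choose a vertical coordinate $y_i$ and a compactly supported section $v_i$ on which the symbol of $G$ at $dy_i$ equals $+1$. Normalize so that $\sum_i\|v_i(\theta)\|_{L^2}^2=1$ for all $\theta$.

Consider $u_{i,t}=e^{\sqrt{-1}\,ty_i}v_i$. Its $\cC$-valued inner product with itself is the function $\|v_i(\theta)\|^2_{L^2}$. As $t\to\pm\infty$ we have $(G\mp1)u_{i,t}=O(1/|t|)$, by the action of a pseudodifferential operator on oscillating sections. By the Riemann--Lebesgue lemma, the inner product of $u_{i,t}$ with any fixed element of $H$ tends to $0$. Hence $Ku_{i,t}\to0$ as well.

Define $U_\pm$ by the sections $\sum_iu_{i,\pm t^\pm_{ij}}$, $1\le j\le p$. Choose the numbers $t_{ij}^\pm>0$ one after another, each sufficiently large in terms of the preceding ones.
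\end{proof}

\subsection{The domain wall}
This is the only place where we use that $\wn$ bounds. Let $\widehat W$ be the double of $\wm$, with a collar $[-1,1]\times\wn$ inserted. Glue two copies of $E$ by $\sigma$, reversing the grading on the second. We obtain an odd Dirac family $D_W$, equal to $J\pa_x+\sigma D_0$ on the collar. Let $H_W$ be the module of $L^2$-sections over $\widehat W$.

\begin{lemma}\label{l:wall}
For every $\ve>0$ there are an isometry $\jmath:H\to H_W$ and self-adjoint operators $G'$, $K$ on $H_W$, with $K$ compact, $\|G'\|\le1$, $\|K\|\le2$ and $G'\jmath=0$, such that
$$\|G'^2-(1-\jmath\jmath^*)\|\le\ve,\qquad\|(\jmath G\jmath^*+G'+K)^2-1\|\le\ve.$$
Their propagation is bounded independently of $\ve$.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be smooth and odd, with $\mathfrak m(x)=1$ for $x\ge1$. Extend $\mathfrak m(Lx)$ by $\pm1$ to the two halves of $\widehat W$, and put
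$$P=D_W+L\,\mathfrak m(Lx)\Upsilon,\qquad P_0=D_W+L\Upsilon,\qquad K=\chi(P_0)-\chi(P).$$
The operator $K$ is compact, because $P-P_0$ is bounded and $P_0$ has compact resolvent. The propagation speed of $P$ and $P_0$ does not depend on $L$. Since $P_0^2=D_W^2+L^2$, we have $\chi(P_0)^2=1+o(1)$ as $L\to\infty$.

On the collar $P=Q_L+\sigma D_0$, where $Q_L=J\pa_x+L\mathfrak m(Lx)\Upsilon$ anticommutes with $\sigma$. So $P^2=Q_L^2+D_0^2$ there. On $L^2(\RR,\CC^2)$ the operator $Q_L$ is unitarily equivalent to $LQ_1$. Its kernel is spanned by $\exp(-\int_0^xL\mathfrak m(Lx')dx')\,e_+$, where $\sigma e_+=e_+$. The rest of its spectrum is at distance at least $cL$ from $0$, with $c>0$.

Cut this zero mode off inside $|x|<1/2$ and normalize it, obtaining $\phi_L$. Put $\jmath u=\phi_L\otimes u$ and $\varpi=1-\jmath\jmath^*$. The zero mode decays like $e^{-L|x|}$, so $\|P\jmath-\jmath D_0\|=o(1)$. Thus
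$$P=\jmath D_0\jmath^*+\varpi P\varpi+o(1).$$

Choose functions $f_1^2+f_2^2=1$, with $f_1$ supported in the collar and equal to $1$ for $|x|\le1/2$. On the support of $f_2$ we have $P^2\ge L^2$. If $u=\varpi u$, the component of $f_1u$ along the kernel of $Q_L$ is $o(1)\|u\|$. Therefore
$$\|Pu\|^2\ge\|Pf_1u\|^2+\|Pf_2u\|^2-C\|u\|^2\ge c'L^2\|u\|^2,$$
and $\chi(\varpi P\varpi)^2=\varpi+o(1)$.

Since $\widehat{\chi'}$ is integrable, $\chi$ is Lipschitz for the operator norm. So $G'=\varpi\chi(P)\varpi$ satisfies $G'^2=\varpi+o(1)$ and $\jmath G\jmath^*+G'=\chi(P)+o(1)$. Adding $K$ gives $\chi(P_0)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}\label{ss:proof1}
We move the compact correction $K$ from $H_W$ to $H$. Write $\approx$ for equality up to $O(\ve)$ in norm, with absolute constants. With the operators of Lemma \ref{l:wall}, put
$$\widetilde G=\jmath G\jmath^*+G',\qquad q_\pm=\tfrac12(1-\jmath\jmath^*\pm G').$$
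Then $q_\pm\jmath=0$, $q_\pm\widetilde G\approx\pm q_\pm$ and $q_+^2+q_-^2\approx1-\jmath\jmath^*$.

The operators $q_\pm K$ are compact, so Lemma \ref{l:rellich} gives $\iota:\cA^p\to H_W$ with $\iota\iota^*q_\pm K\approx q_\pm K$. Apply Lemma \ref{l:high} to the compact operator $K\jmath$, and put
$$V=\jmath^*+U_+\iota^*q_++U_-\iota^*q_-:H_W\to H.$$
Then $V\jmath=1$ and $GV\approx V\widetilde G$. Since $K\jmath U\approx0$ and $U^*U\approx1$,
$$KV^*VK\approx K(\jmath\jmath^*+q_+\iota\iota^*q_++q_-\iota\iota^*q_-)K\approx K^2.$$
Moreover $\widetilde G^2-1\approx\jmath(G^2-1)\jmath^*$, so $G^2-1\approx V(\widetilde G^2-1)V^*$. With $S=VKV^*$ we conclude that
$$(G+S)^2-1\approx V(\widetilde G^2-1+\widetilde GK+K\widetilde G+K^2)V^*\approx0.$$

The operator $S$ is compact and self-adjoint, and its propagation is bounded independently of $\ve$. By Lemma \ref{l:prop} we may replace it by a self-adjoint element of $\Psi_c^{-\infty}$, and then
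$$\|(G+S)^2-1\|_\kappa\le C(\kappa)\,\ve.$$
Take $\ve$ small and apply Lemma \ref{l:inv}. \qed

\section{{\bf Noncommutative differential forms and higher eta invariants}}\label{s:forms}

\subsection{Closed graded traces}
Let $\Omega=\Omega^*(T)\otimes\Omega^*(\CC\Gamma)$, with the twisted product of \cite{GL,LP}. The elements $\xi_\gamma=d\gamma\,\gamma^{-1}$, $\gamma\ne e$, generate a free algebra $\mathfrak F$ which graded-commutes with $\Omega^*(T)$. With $\xi_e=0$ and $\gamma_i=g_1\cdots g_i$ we have
$$d\xi_\gamma=\xi_\gamma^2,\qquad g\xi_\gamma g^{-1}=\xi_{g\gamma}-\xi_g,$$
$$dg_1\cdots dg_l=\xi_{\gamma_1}(\xi_{\gamma_2}-\xi_{\gamma_1})\cdots(\xi_{\gamma_l}-\xi_{\gamma_{l-1}})\,\gamma_l.$$
Thus $\Omega=(\Omega^*(T)\otimes\mathfrak F)\rtimes\Gamma$.

Let $\Phi$ be a closed graded trace on $\Omega$ of even degree $n$, concentrated at the identity. It is determined by its restriction to $\Omega^*(T)\otimes\mathfrak F$, which is $\Gamma$-invariant. We say that $\Phi$ has {\it at most exponential growth} if, for some $m$ and $\nu\ge0$,
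\begin{equation}\label{e:growth}
|\Phi(\alpha\,\xi_{\gamma_1}\cdots\xi_{\gamma_l})|\le C\|\alpha\|_{C^m}\,e^{\nu\max|\gamma_i|}.
\end{equation}
We fix $m$ and let $\nu_\Phi$ be the infimum of such $\nu$. This is the class of traces used in \cite{GL}. Those of \cite{LP} have $\nu_\Phi=0$.

Let $\lambda_\Gamma\ge0$ be the exponential growth rate in $r$ of $\max_{|\gamma|\le r}\|d\gamma\|_\infty$, for the action on $T$. It vanishes for isometric actions, and we put $\lambda_\Gamma=0$ if $T$ is a point. If $\lambda>\lambda_\Gamma$, the derivatives of order $j$ of $\gamma$ are $O(e^{j\lambda|\gamma|})$. Indeed, write $\gamma$ as a word of length $r$ and use induction on $j$. For $j\ge2$ the chain rule bounds these derivatives by $C\sum_{i\le r}e^{\lambda(r-i)}e^{j\lambda i}\le C'e^{j\lambda r}$.

An element of $\Omega^k(T)\otimes\mathfrak F^l$ has bidegree $(k,l)$. We define
\begin{equation}\label{e:kappa}
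\kappa_\Phi=\tfrac12\max\big\{(k+m)\lambda_\Gamma+l(\nu_\Phi+v_\Gamma)\big\},
\end{equation}
the maximum being over the bidegrees on which $\Phi\neq0$. From now on $\kappa>\kappa_\Phi$. We choose $\lambda>\lambda_\Gamma$, $\nu>\nu_\Phi$ and $\nu'>\nu+v_\Gamma$ so that, for these bidegrees,
\begin{equation}\label{e:slack}
(k+m)\lambda+l\nu'<2\kappa.
\end{equation}

\subsection{Operators with differential form coefficients}
The $\Omega$-linear operators of \cite{GL,LP} are the invariant sums
$$K=\sum\xi_{\gamma_1}\cdots\xi_{\gamma_l}K_{\gamma_1\dots\gamma_l},$$
where each $K_{\gamma_1\dots\gamma_l}$ is a family of vertical operators with coefficients in $\Lambda T^*T$. Here $\xi_\gamma$ acts by graded right multiplication. This replaces $\mathfrak F$ by its graded opposite, which has the same graded traces. We discard terms of degree greater than $n$.

In this notation $\mathrm{STR}_{<e>}K=\Str(hK)$, and the Gorokhovsky--Lott superconnection is
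$$\bA_s=sD+\nabla-\frac{c(\mathsf t)}{4s},\qquad\nabla=\nabla^u+d_\Gamma+\vartheta,\qquad\vartheta=\sum_\gamma\xi_\gamma h_\gamma.$$
Here $\nabla^u$ is Bismut's unitary connection, $\mathsf t$ is the curvature of the horizontal distribution, and $d_\Gamma$ is the differential of $\mathfrak F$. On $\cA^p$ the connection $\nabla$ is the trivial flat connection $d$.

Fix finitely many vector fields spanning the tangent bundle of $T$. Let $K$ have bidegree $(k,l)$. Write $\nabla^jK_{\gamma_1\dots\gamma_l}$ for any operator obtained by evaluating on $k$ of these fields and differentiating by $\nabla^u$ along $j$ of them. Put $\beta=(k+j)\lambda+l\nu'$. The {\it seminorms of order $q$} are
\begin{equation}\label{e:norms}
\sum_{\gamma_1,\dots,\gamma_l}e^{\nu\max|\gamma_i|}\sup_{\theta,\mu,a}\big\|\nabla^jK_{\gamma_1\dots\gamma_l}(\theta)\big\|_{H^r_{\mu,a}\to H^{r-q}_{\mu-\beta,a}},\qquad r\in\ZZ,\ j\ge0.
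\end{equation}
The supremum is over $\beta-\kappa\le\mu\le\kappa$ and $|a|\le a_0$, and it is $0$ if $\beta>2\kappa$. The number $a_0\in(0,1]$ will be chosen in Proposition \ref{p:index}. Thus each derivative along $T$ costs $\lambda$ in the weight, each $\xi$ costs $\nu'$, and the weights always stay in $[-\kappa,\kappa]$.

Call $K$ {\it regular} if it is invariant and smooth in $\theta$, and if for every value of $\kappa$ the seminorms of some order are finite. Returning to our fixed $\kappa$, we complete the regular operators in three ways.
\begin{itemize}
\item $\cL^q$ is defined by the seminorms of order $q$, and $\cL=\bigcup_q\cL^q$.
\item $\cL^{-\infty}$ is defined by the seminorms of all orders.
\item $\cJ$ is defined like $\cL^{-\infty}$, but with the norms $H^r_{\mu,-a_0}\to H^{r-q}_{\mu-\beta,a_0}$.
\end{itemize}
We use the same notation over $X$, $\wn$, $\RR\times\wn$, the discrete fibrations, and their disjoint unions.

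By the Leibniz rule $\cL$ is an algebra, and $\cL^{-\infty}$ and $\cJ$ are ideals. An element of $\cL^{-\infty}$ multiplied by a cutoff with bounded support in $x$ lies in $\cJ$.

The operators $D$, $c(\mathsf t)$, $(\nabla^u)^2$, $\zeta(x)\sigma A$ and $\iota$ are regular. Indeed, each is a sum of translates $\gamma\cdot(hK)$ with bounded overlap. The $j$-th derivatives of such a translate are $O(e^{(k+j)\lambda|\gamma|})$, and $\rho=|\gamma|+O(1)$ on its support. The seminorms of $\vartheta$ are bounded by $C\sum e^{(\nu-\nu')|\gamma|}<\infty$. Finally, $d_\Gamma$ does not change $\max|\gamma_i|$. It follows that $\nabla^2\in\cL$, and that $[\nabla,\cdot\,]$ acts continuously on $\cL$ and on $\cJ$.

Put
$$\tau(K)=(2\pi\sqrt{-1})^{-n/2}\,\Phi\big(\Str(hK)\big),\qquad\psi_R=1-\zeta(x-R).$$
The Sobolev embedding theorem bounds a kernel and its derivatives on the diagonal over the support of $h$. So by \eqref{e:growth} and \eqref{e:slack}, $\tau$ is continuous on $\cJ$. For $R\ge1$ we also get
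\begin{equation}\label{e:cut}
\begin{aligned}
|\tau(\psi_RK)|&\le CR\,\|K\|&&(K\in\cL^{-\infty}),\\
|\tau((1-\psi_R)K)|&\le Ce^{-a_0R}\|K\|&&(K\in\cJ),
\end{aligned}
\end{equation}
where $\|K\|$ stands for a seminorm of the space in question.

\begin{lemma}\label{l:trace}
If $K\in\cL$ and $K'\in\cJ$, then $\tau([K,K'])=0$ and $\tau([\nabla,K'])=0$.
\end{lemma}
\begin{proof}
We may assume that $K$ and $K'$ are regular. Since \eqref{e:slack} is strict, we can afford a small extra loss of weight, so $\sum h_\gamma=1$ may be inserted under the trace. The invariance and the trace property of $\Phi$ give
\begin{align*}
\Phi\Str(hKK')&=\sum_\gamma\Phi\Str(hKh_\gamma K')=\sum_\gamma\Phi\Str(h_{\gamma^{-1}}KhK')\\
&=(-1)^{|K||K'|}\,\Phi\Str(hK'K).
\end{align*}

Next, $h[\nabla,K']=[\nabla,hK']-[\nabla^u,h]K'$. The supertrace of the first term is $d\Str(hK')$ plus graded commutators, so $\Phi$ kills it. For the second,
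$$\sum_\gamma\Phi\Str(h_\gamma[\nabla^u,h]K')=\sum_\gamma\Phi\Str(h[\nabla^u,h_{\gamma^{-1}}]K')=0.\qedhere$$
\end{proof}

\subsection{Heat estimates}
Let $\Delta=D^2+V$, where $V$ has form degree $0$ and finite propagation, and $V$ and its derivatives along $T$ are regular of order $0$. On $\wn$ we read $D_0$ for $D$. We call $\Delta$ {\it coercive} if $\Rea\Delta_{\mu\rho+ax}\ge\delta>0$ for all $|\mu|\le\kappa$ and $|a|\le a_0$.

\begin{lemma}\label{l:heat}
Let $\mathbb V\in\cL$ have positive degree. Then $e^{-t(\Delta+\mathbb V)}$ is $O(e^{Ct})$ in some $\cL^q$ for $t\ge0$, and it is $O(t^{-N}e^{Ct})$ in each seminorm of $\cL^{-\infty}$, for some $N$. If $\Delta$ is coercive, $C$ can be taken negative. The bounds depend polynomially on the seminorms of $\mathbb V$.
\end{lemma}
\begin{proof}
For $w=\mu\rho+ax$ the operator $\Delta_w-D^2$ has order $1$, uniformly. So $\Delta$ generates an analytic semigroup on each $H^r_{\mu,a}$. For $t\le1$ and $r'\ge r$, the norm of $e^{-t\Delta}:H^r_{\mu,a}\to H^{r'}_{\mu,a}$ is $O(t^{-(r'-r)/2})$. On $H^0_{\mu,a}$ the norm is at most $e^{Ct}$, and at most $e^{-\delta t}$ in the coercive case. For $t\ge1$, the factorization $e^{-\Delta/3}e^{-(t-2/3)\Delta}e^{-\Delta/3}$ gives the same rates between any two Sobolev spaces.

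Derivatives along $T$ are given by Duhamel's formula
$$[\nabla^u,e^{-t\Delta}]=-\int_0^te^{-(t-t')\Delta}[\nabla^u,\Delta]e^{-t'\Delta}dt'.$$
For $\Delta=D^2$, smoothness in $\theta$ is the usual consequence of finite propagation speed \cite{GL}. The Dyson series in $V$ extends it to $\Delta$.

Now expand $e^{-t(\Delta+\mathbb V)}$ in its Volterra series, which is finite, and differentiate $j$ times. We obtain finitely many integrals over $t_0+\dots+t_i=t$ of products
$$e^{-t_0\Delta}K_1e^{-t_1\Delta}\cdots K_ie^{-t_i\Delta},$$
where each $K$ is a derivative of $\Delta$, or $\mathbb V$, or a derivative of $\mathbb V$. These factors have finite order and together lower the weight by $\beta$. So every heat operator acts at a weight in $[-\kappa,\kappa]$. One of the times is at least $t/(i+1)$, and that heat operator supplies any required amount of smoothing. This proves the bounds. The non-coercive bound holds for every $\kappa$, so $e^{-t\Delta}$ is regular.
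\end{proof}

\subsection{The higher eta invariant}
On the cylinder $\bA_s=sJ\pa_x+\bB_s$, where $\bB_s=s\sigma D_0+\cdots$ is the boundary superconnection of \cite{LP}. It anticommutes with $J$. For a $\kappa$-admissible $A$ we put, as in \cite{MP},
$$\bA^A_s=\bA_s+s\zeta(s)\zeta(x)\sigma A,\qquad\bB^A_s=\bB_s+s\zeta(s)\sigma A.$$

\begin{definition}
With the trace taken over $\wn$ and a dot denoting $d/ds$, put
$$\eta_\Phi(s)=\tfrac12\,\tau\big(J\dot\bB_s^Ae^{-(\bB_s^A)^2}\big),\qquad\widetilde\eta_\Phi(D_0,A)=\frac2{\sqrt\pi}\int_0^\infty\eta_\Phi(s)\,ds.$$
\end{definition}

We have $\frac12\Str J(a+\sigma b)=\Tr b$, which is the ${\rm Cl}(1)$-supertrace. So for $A=0$ this is the integral $\langle\widetilde\eta_{<e>},\Phi\rangle$ of \cite{LP}. Admissibility says that $(D_0+A)^2$ is coercive. Hence Lemma \ref{l:heat} gives $\eta_\Phi(s)=O(e^{-\delta's^2})$ as $s\to\infty$, for some $\delta'>0$. Convergence at $s=0$, as an improper integral, will follow from Steps 1 and 2 in Section \ref{s:main}.

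\section{{\bf The index class}}\label{s:index}

\subsection{The pairing with $K_0(\cB_\kappa)$}
Let $K\in\cJ$ have degree $0$ and $\|K\|_\kappa<1$. Then
\begin{equation}\label{e:neumann}
\textstyle\sum_{i\ge1}K^i\ \text{ converges in }\cJ.
\end{equation}
Indeed, a $j$-th derivative of $K^i$ is a sum of $i^j$ products. In each of them, all factors except the first, the last and the differentiated ones can be estimated by $\|K\|_\kappa$.

Let $\cB_\kappa^\infty$ be the degree $0$ part of $\cJ=\cL$ over $T\times\Gamma$. The coefficients of a regular element decay faster than any exponential, so $\cB_\kappa^\infty$ is a dense subalgebra of $\cB_\kappa$. By \eqref{e:neumann} it is closed under holomorphic functional calculus, and so are its matrix algebras. Hence the two algebras have the same $K_0$.

For an idempotent $\Pi\in\cJ$ of degree $0$, put
$$\ch_\Phi(\Pi)=\tau\big(\Pi\,e^{-(\Pi\nabla\Pi)^2}\big).$$
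By Lemma \ref{l:trace} and the usual transgression argument, equivalent idempotents give the same number. We obtain a homomorphism
$$\Phi_*:K_0(\cB_\kappa)\to\CC,$$
which is the pairing with the cyclic cocycle of $\Phi$. Every idempotent is equivalent to the Riesz idempotent of a matrix over $\cA$. Therefore $\Phi_*$ does not depend on $\lambda,\nu,\nu'$, and it is compatible with decreasing $\kappa$ to any value above $\kappa_\Phi$.

\subsection{Finite rank stabilization}
Let $A$ be $\kappa$-admissible, and put $\cD=D+\zeta(x)\sigma A$. The operator $\cD^2-D^2$ has order $0$ and commutes with functions of $x$, so Lemma \ref{l:heat} applies to $\cD^2$.

Given $\iota:\cA^p\to C_c^\infty(X,E^-)$, add $\cA^p$ as an even summand and put $\tD=\cD+\iota+\iota^*$. Then $\tD^+=(\cD^+,\iota)$. Write $\tD^2=\Delta^+\oplus\Delta^-$, so that $\Delta^-=\cD^+\cD^-+\iota\iota^*$.

\begin{proposition}\label{p:index}
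We can choose $a_0$ and $\iota$ so that $\Delta^-$ is coercive. Then
$$\Pi=1-\tD^-(\Delta^-)^{-1}\tD^+$$
is an idempotent in $\cJ$ whose range is the kernel of $\tD^+$. It is equivalent in $\cJ$ to an idempotent matrix $\be$ over $\cB_\kappa^\infty$.
\end{proposition}
\begin{proof}
Let $\delta$ be the constant of admissibility, and take $a_0^2\le\delta/8$. Choose functions $f_1^2+f_2^2=1$ of $x$, with $f_1=0$ for large $x$, $f_2=0$ for $x\le2$, and $f_1'^2+f_2'^2\le\delta/8$. Then
$$\cD^2=f_1\cD^2f_1+f_2\cD^2f_2-f_1'^2-f_2'^2.$$
Put $w=\mu\rho+ax$. For $x\ge2$ we have $\cD^2=-\pa_x^2+(D_0+A)^2$, so $\Rea(\cD^2)_w\ge\delta-a^2$ there. Applying G\aa rding's inequality to $f_1u$, we get
\begin{equation}\label{e:garding}
\Rea\langle(\cD^2)_wu,u\rangle\ge\tfrac34\delta\|u\|^2+c\|f_1u\|_{H^1}^2-C\|f_1u\|^2.
\end{equation}
Take $\iota=C^{1/2}f_1\iota_0$, where $\iota_0$ is given by Lemma \ref{l:rellich} on the support of $f_1$, with $\ve=c/C$. Then
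$$\Rea\langle(\iota\iota^*)_wu,u\rangle\ge C\|f_1u\|^2-c\|f_1u\|^2_{H^1}.$$
So $\Delta^-$ is coercive.

By Lemma \ref{l:heat}, $(\Delta^-)^{-1}=\int_0^\infty e^{-t\Delta^-}dt$ lies in $\cL$. Differentiation in $t$ shows that
\begin{equation}\label{e:pi}
e^{-t\Delta^+}=\Pi+\tD^-\Big(\int_t^\infty e^{-t'\Delta^-}dt'\Big)\tD^+.
\end{equation}
Hence $\Pi\in\cL^{-\infty}$. Let $f_0$ be a cutoff with bounded support in $x$, equal to $1$ on the support of $f_1$ and on the discrete part. The terms of $\Delta^+$ that contain $\iota$ are bounded and supported where $f_0=1$. So by \eqref{e:garding}, $\Delta^++Lf_0^2$ is coercive for large $L$. Since $\Delta^+\Pi=0$, we get
$$\Pi=(\Delta^++Lf_0^2)^{-1}Lf_0^2\,\Pi\in\cJ.$$

Finally, $\Pi$ is smoothing and decays in $x$. By Lemmas \ref{l:prop} and \ref{l:rellich} there is an operator $\iota_1$ from some $\cA^{p'}$, equal to the identity on the discrete part, with $\|\Pi-\Pi\iota_1\iota_1^*\Pi\|_\kappa<1$. By \eqref{e:neumann}, $\Pi\iota_1\iota_1^*\Pi$ has an inverse $K$ in $\Pi\cJ\Pi$. Take $\be=\iota_1^*K\iota_1$.
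\end{proof}

\begin{definition}
We put
$$\Ind(D^+,A)=[\be]-[1_p]\in K_0(\cB_\kappa),\qquad\Ind_\Phi(D^+,A)=\Phi_*\Ind(D^+,A).$$
\end{definition}

The class does not depend on $\iota$. Given a second choice $\iota'$ of rank $p''$, the right inverse of $\tD^+$ identifies the kernel of $(\cD^+,\iota,\iota')$ with the sum of the kernel of $\tD^+$ and a free module of rank $p''$. The same holds with $\iota$ and $\iota'$ exchanged.

Since $\tD^+$ is onto, the image of $\Ind(D^+,A)$ in $K_0(\cC)$ is the Fredholm index of $\cD^+:H^1\to L^2$. For $A=0$ this is the index class $\Ind D^+$ of \cite{LP}.

\section{{\bf A higher APS index theorem}}\label{s:main}

\subsection{Main theorem and strategy of the proof}
The interior term is the one defined in \cite[\S6.2]{LP}:
$$\AS=\Phi\Big(\int_Zh\,\widehat A(\nabla^{TZ})\ch(\nabla^{\widehat V})\ch(\nabla^{can})\Big).$$
Here $Z$ is the fiber of $\wm\to T$ and $\nabla^{can}=d+d_\Gamma+\vartheta$.

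\begin{theorem}\label{t:main}
Let $\Gamma$ be any finitely generated group, acting on $T$ by arbitrary diffeomorphisms. Let $\Phi$ be a closed graded trace of at most exponential growth, concentrated at the identity, and let $\kappa>\kappa_\Phi$. Then $\kappa$-admissible perturbations of $D_0$ exist. For every such perturbation $A$, the integral $\widetilde\eta_\Phi(D_0,A)$ converges and
$$\Ind_\Phi(D^+,A)=\AS-\tfrac12\,\widetilde\eta_\Phi(D_0,A).$$
\end{theorem}

Existence is Theorem \ref{t:exist}. For the formula, put $\bF_s=(\bA_s^A)^2$. We shall see that
$$I(s)=\lim_{R\to\infty}\tau(\psi_Re^{-\bF_s})$$
exists. The theorem then follows by integrating in $s$, from three steps.

\smallskip
\noindent{\bf Step 1.} $I(s)\to\AS$ as $s\to0$.

\noindent{\bf Step 2.} $I'(s)=-\pi^{-1/2}\eta_\Phi(s)$.

\noindent{\bf Step 3.} $I(s)\to\Ind_\Phi(D^+,A)$ as $s\to\infty$.

\subsection{Comparison with the cylinder}
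On $\RR\times\wn$ put $\bF_s^c=-s^2\pa_x^2+(\bB_s^A)^2$, and let $f=\zeta(x-1)$. Duhamel's formula gives
\begin{equation}\label{e:duh}
e^{-\bF_s}f-fe^{-\bF_s^c}=-\int_0^1e^{-(1-u)\bF_s}[\bF_s,f]\,e^{-u\bF^c_s}du.
\end{equation}
The commutator is supported in $2\le x\le3$. So Lemma \ref{l:heat} shows that $e^{-\bF_s}-fe^{-\bF_s^c}f$ lies in $\cJ$, with seminorms $O(e^{Cs^2})$ for $s\ge1$.

The kernel of $e^{-\bF_s^c}$ involves only the matrices $1$ and $\sigma$, so its pointwise supertrace vanishes. Hence $I(s)$ exists, and by \eqref{e:cut}
\begin{equation}\label{e:tail}
I(s)-\tau(\psi_Re^{-\bF_s})=O(e^{Cs^2-a_0R})\qquad(s\ge1,\ R\ge3).
\end{equation}

\subsection{Proof of Step 1}
For $s\le1$ we have $\bA^A_s=\bA_s$. Multiply \eqref{e:duh} on the left by $1-\psi_3$, which is supported in $x\ge4$, and expand in Volterra series. Each term contains a bounded number of heat operators $e^{-tD^2}$ with $t\le s^2$, separated by differential operators. One of them must cross a fixed distance in $x$. By the Gaussian off-diagonal estimate, that factor is $O(s^\infty)$ between all our weighted Sobolev spaces. Thus
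$$I(s)=\tau(\psi_3e^{-\bA_s^2})+O(s^\infty).$$

We now use the local index theorem \cite[Theorem 2]{GL}, which holds for every finitely generated $\Gamma$. It says that the rescaled supertrace of $he^{-\bA_s^2}$ tends to the fiber integral of $h\,\widehat A(\nabla^{TZ})\ch(\nabla^{\widehat V})\ch(\nabla^{can})$, modulo graded commutators. Its proof is local on the fibers, so it applies with the factor $\psi_3$ inserted. It is used in the same local form in \cite[Theorem 2]{LP}. On the cylinder the limiting form contains no $dx$, so it contributes nothing. \qed

\subsection{Proof of Step 2}
We have $\frac d{ds}e^{-\bF_s}=-[\bA_s^A,Y_s]$, where
$$Y_s=\int_0^1e^{-u\bF_s}\dot\bA_s^Ae^{-(1-u)\bF_s}du.$$
Lemma \ref{l:trace} gives $\tau([\bA_s^A,\psi_RY_s])=0$. Therefore
$$\frac d{ds}\tau(\psi_Re^{-\bF_s})=\tau([\bA_s^A,\psi_R]Y_s)=\tau(s\psi_R'JY_s).$$

Let $Y_s^c$ and $Y_s^\pa$ be the analogous operators on the cylinder and on $\wn$. As in \eqref{e:duh}, $Y_s-fY_s^cf\in\cJ$, locally uniformly in $s$. So we may replace $Y_s$ by $Y_s^c$ in the limit $R\to\infty$. Now
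$$Y^c_s=J\pa_xe^{s^2\pa_x^2}e^{-(\bB_s^A)^2}+e^{s^2\pa_x^2}Y_s^\pa.$$
On the diagonal of $\RR$, the kernel of $\pa_xe^{s^2\pa_x^2}$ vanishes and that of $e^{s^2\pa_x^2}$ equals $(2\sqrt\pi s)^{-1}$. Since $\int\psi_R'\,dx=-1$, we get
$$I'(s)=-(2\sqrt\pi)^{-1}\tau(JY_s^\pa).$$
Finally $J$ commutes with $(\bB_s^A)^2$, so $\tau(JY_s^\pa)=2\eta_\Phi(s)$ by Lemma \ref{l:trace}. \qed

\subsection{Proof of Step 3}
Let $s\ge2$, and take $\iota$ and $\Pi$ from Proposition \ref{p:index}. Extend $\Pi$ by zero on the odd part, so that $\Pi\tD=\tD\Pi=0$. Put
$$\widetilde\bA_s=(\bA_s^A\oplus d)+s(\iota+\iota^*),\qquad\bA_s'=\Pi\widetilde\bA_s\Pi+(1-\Pi)\widetilde\bA_s(1-\Pi).$$
The difference
$$\mathbb W_s=\bA'_s-(\bA_s^A\oplus d)=s(\iota+\iota^*)+(2\Pi-1)[\widetilde\bA_s,\Pi]$$
lies in $\cJ$. Its last term has positive degree and is bounded in $s$. So Lemma \ref{l:heat} applies uniformly to the path $\bA(u)=(\bA^A_s\oplus d)+u\mathbb W_s$, $0\le u\le1$.

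We have $\frac d{du}e^{-\bA(u)^2}=-[\bA(u),Y(u)]$, where $Y(u)$ contains a factor $\mathbb W_s$ and so lies in $\cJ$. Hence $e^{-\bA(1)^2}-e^{-\bA(0)^2}$ lies in $\cJ$ with seminorms $O(e^{Cs^2})$, and $\tau$ vanishes on it. By \eqref{e:cut} and \eqref{e:tail},
\begin{equation}\label{e:stab}
I(s)+\tau(1_p)=\tau(\psi_Re^{-(\bA'_s)^2})+O(e^{Cs^2-a_0R}).
\end{equation}

The superconnection $\bA_s'$ preserves the ranges of $\Pi$ and $1-\Pi$. On the first it equals $\Pi\nabla\Pi$, because $\tD$ and $c(\mathsf t)$ exchange the even and odd parts. On the second its square is $s^2\tD^2$ plus a term of positive degree which is $O(s)$ in $\cL$.

By coercivity of $\Delta^-$ and by \eqref{e:pi}, the operator $e^{-t\tD^2}(1-\Pi)$ satisfies the exponentially decaying bounds of Lemma \ref{l:heat}. The Volterra series then shows that $(1-\Pi)e^{-(\bA_s')^2}$ is $O(e^{-\delta's^2})$ in $\cL^{-\infty}$. Using \eqref{e:cut} again, we obtain
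$$\tau(\psi_Re^{-(\bA'_s)^2})=\ch_\Phi(\Pi)+O(e^{-a_0R})+O(Re^{-\delta's^2}).$$
Take $R=s^3$ here and in \eqref{e:stab}. Then
$$I(s)\to\ch_\Phi(\Pi)-\tau(1_p)=\Phi_*([\be]-[1_p]).$$
This proves Step 3, and Theorem \ref{t:main}. \qed

\section{{\bf Invertible boundary families}}\label{s:inv}

\subsection{Large gaps}
By \eqref{e:davies}, Theorem \ref{t:main} has the following consequence.

\begin{corollary}\label{c:gap}
If $\gap(D_0)>c_\rho\kappa_\Phi$, then $\langle\widetilde\eta_{<e>},\Phi\rangle$ converges and \eqref{e:main} holds with $A=0$. In particular, Hypothesis A suffices in each of the following cases:
\begin{enumerate}
\item $\lambda_\Gamma=0$, and $\Gamma$ and $\Phi$ have subexponential growth;
\item $\lambda_\Gamma=0$, $\Gamma$ is arbitrary, and $\Phi$ is given by an invariant closed current on $T$.
\end{enumerate}
\end{corollary}

In both cases $\kappa_\Phi=0$ by \eqref{e:kappa}; in the second only $l=0$ occurs. The first case includes the isometric case of \cite{LP}.

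\subsection{A divergent eta integral}

\begin{theorem}\label{t:div}
Let $0<c<1/2$. There is an example with $\Gamma=\ZZ$, with $T$ a torus and with $\Phi$ given by an invariant distribution on $T$, such that $\gap(D_0)>c\,c_\rho\kappa_\Phi>0$ and
$$\int_1^s\eta_\Phi(s')\,ds'\longrightarrow-\infty\qquad(s\to\infty)$$
for the unperturbed integrand.
\end{theorem}
\begin{proof}
Let $\ZZ$ act on $T=\RR^2/\ZZ^2$ through $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In suitable linear coordinates the generator is $(u,v)\mapsto(e^{-\lambda}u,e^\lambda v)$, where $\lambda$ now denotes $\lambda_\Gamma>0$. The distribution $\pa_u\pa_v|_0$ is invariant. So
$$\Phi\Big(\sum\alpha_\gamma\gamma\Big)=\pa_u\pa_v\alpha_e(0)$$
is a closed graded trace of degree $0$, with $m=2$ and $\kappa_\Phi=\lambda$.

Let $\Sigma$ be a flat square torus of side $2\pi/\lambda$, with coordinates $z_1,z_2$. Give it the spin structure which is antiperiodic in $z_1$ and periodic in $z_2$. This structure extends to a solid torus $\Sigma'$. Spinors on $\Sigma$ have frequencies $p\in\lambda\big((\ZZ+\frac12)\times\ZZ\big)$. The minimum of $|p|$ is $\lambda/2$, and it is attained twice.

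Put $\wm=\RR\times\Sigma'\times T$, with the generator translating the coordinate $y$ of $\RR$ by $1$. Take for $h$ a mollification of $\max(0,1-|y|)$. Then $\rho$ is a mollification of $|y|$, and $c_\rho=1$.

The functions $ue^{\lambda y}$ and $ve^{-\lambda y}$ are well defined near the closed orbit $\theta=0$ in the compact manifold $(\RR\times T)/\ZZ$. Extend them to smooth real functions $f_1,f_2$ on this manifold. Twist by the trivial line bundle with connection form $i\ve(f_1dz_1+f_2dz_2)$, cut off inside $\Sigma'$. On the frequency $p$, and with Pauli matrices $\sigma_j$, the boundary family is
$$D_0=-i\sigma_3\pa_y+\sigma_1(p_1+\ve f_1)+\sigma_2(p_2+\ve f_2).$$
Its gap is at least $\lambda/2-O(\ve)$. This exceeds $c\lambda$ for small $\ve>0$.

We have $\eta_\Phi(s)=\pa_u\pa_v\Tr(hD_0e^{-s^2D_0^2})|_0$. The group rescales $\pa_u$ and $\pa_v$ by inverse factors. So the first argument in the proof of Lemma \ref{l:trace} lets us permute cyclically the factors in Duhamel's formula for $\pa_u$. Since $(te^{-s^2t^2})'=\pa_s(se^{-s^2t^2})$, we obtain
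$$\eta_\Phi(s)=\frac d{ds}\big(s\,g(s^2)\big),\qquad g(t)=\pa_v\Tr\big(h\,(\pa_uD_0)\,e^{-tD_0^2}\big)\big|_0.$$
At $\theta=0$ we have $D_0^2=-\pa_y^2+|p|^2$ and
$$\pa_uD_0=\ve\sigma_1e^{\lambda y},\qquad\pa_v\pa_uD_0=0,\qquad\pa_v(D_0^2)=\ve(2p_2+\lambda\sigma_1)e^{-\lambda y}.$$

Let $k_t$ be the heat kernel of $\RR$, and put $\Xi(t)=\sum_pe^{-t|p|^2}$. Duhamel's formula gives
\begin{align*}
g(t)&=-2\lambda\ve^2\,\Xi(t)\int_0^t\!\int_\RR k_{t-r}(y)k_r(y)e^{\lambda y}\,dy\,dr\\
&=-\frac{2\lambda\ve^2\,\Xi(t)}{\sqrt{4\pi t}}\int_0^te^{\lambda^2r(t-r)/t}dr.
\end{align*}
Hence
$$s\,g(s^2)=-\frac{\lambda\ve^2}{\sqrt\pi}\,s^2\,\Xi(s^2)\int_0^1e^{\lambda^2s^2r(1-r)}dr.$$
As $s\to\infty$ we have $\Xi(s^2)\sim2e^{-\lambda^2s^2/4}$, and the integral is asymptotic to $\sqrt\pi\,(\lambda s)^{-1}e^{\lambda^2s^2/4}$. So $s\,g(s^2)\sim-2\ve^2s$.
\end{proof}

\subsection{Small gaps}
We now determine which $C^*$-index classes come from admissible perturbations.

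Call $B=D_0+A$, with $A$ compact, {\it nondegenerate} if $B+it$ is invertible for all real $t$. This holds for admissible $A$, since $B^2+t^2$ is then invertible. For nondegenerate $B$, the Fourier transform shows that $-\pa_x+B$ is invertible on $\RR\times\wn$. Patching its inverse with an interior parametrix shows that $D_B^+=D^++\zeta(x)A$ is Fredholm.

For two nondegenerate operators, let $\sfl(B,B')\in K_0(\cC)$ be the index of $-\pa_x+B+\zeta(x)(B'-B)$ on $\RR\times\wn$. It depends only on boundary data, and it is invariant under nondegenerate homotopies. We need the relative index formula (compare \cite{MP,LP4})
\begin{equation}\label{e:rel}
\ind D^+_{B'}-\ind D_B^+=\sfl(B,B').
\end{equation}
To prove it, put
$$\Theta=1+\zeta(x-2)(B'-B)(-\pa_x+B)^{-1}\zeta(x-1).$$
This operator differs from the identity only on the sections supported in $x\ge2$, and it preserves them. So it acts both on $X$ and on the cylinder. Modulo compact operators, $\Theta D_B^+=D^+_{B'}$ on $X$, and $\Theta(-\pa_x+B)=-\pa_x+B+\zeta(x)(B'-B)$ on the cylinder. Thus both sides of \eqref{e:rel} equal $\ind\Theta$.

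\begin{proposition}\label{p:all}
As $A$ runs over the $\kappa$-admissible perturbations, $\ind D^+_{D_0+A}$ runs over the whole image of $K_0(\cB_\kappa)\to K_0(\cC)$.
\end{proposition}
\begin{proof}
These indices lie in the image by Proposition \ref{p:index}. By Subsection \ref{ss:proof1} we can fix a self-adjoint $F=G+S$ with $\|F^2-1\|_\kappa\le c_0/2$. Let $B=D_0+A_L$ be as in Lemma \ref{l:inv}. By homotopy invariance, $\ind D_B^+$ is independent of $L$ for large $L$. So it is enough to change it by an arbitrary class $[\be]-[1_r]$, where $\be$ is an idempotent $p\times p$ matrix over $\cB_\kappa$.

On $\cA^p\oplus\cA^r$ put $s_0=\diag(1,-1)$ and $s_1=\diag(1-2\be,1)$. Let $s_1'$ be a matrix over $\cA$ close to $s_1$ in $\|\cdot\|_\kappa$. Apply Lemma \ref{l:high} to the compact operator $S$, keeping $p$ sections of $U_+$ and $r$ sections of $U_-$. By Lemma \ref{l:prop}, $\|U\|_\kappa$ is bounded, while $FU-Us_0$ and $U^*U-1$ are $O(\ve)$ in $\|\cdot\|_\kappa$. Put $F'=F+U(s_1'-s_0)U^*$. Then
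$$F'^2=F^2+U(s_1'^2-1)U^*+O(\ve).$$
Choosing first $s_1'$ and then $\ve$, we get $\|F'^2-1\|_\kappa\le c_0$. So Lemma \ref{l:inv} applies to $F'$ for large $L$. It gives an admissible perturbation, with boundary operator $B'=B+LU(s_1'-s_0)U^*$.

We have $|B|\ge(c_0/2)^{1/2}L$ and $\|BU-LUs_0\|\le O(\ve)L+O(1)$. Split $H$ as the range of the isometry $U(U^*U)^{-1/2}$ plus its orthogonal complement. Let $B''$ be the compression of $B$ to the complement. Then $B$ and $B'$ differ from $Ls_0\oplus B''$ and $Ls_1\oplus B''$, respectively, by compact operators of norm at most
$$O(\ve+\|s_1-s_1'\|)L+O(1).$$
The resolvents of these two block operators on the imaginary axis are $O(1/L)$, with constants depending only on $\be$. So the linear homotopies are nondegenerate, once $\|s_1-s_1'\|$ and $\ve$ are small and $L$ is large.

Therefore $\sfl(B,B')$ is the index of the ordinary differential operator $-\pa_x+Ls_0+L\zeta(x)(s_1-s_0)$. Its potential passes from $L$ to $-L$ on the range of $\be$, and from $-L$ to $L$ on the summand of rank $r$. On the rest it is constant. The index is thus $[\be]-[1_r]$, and we conclude by \eqref{e:rel}.
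\end{proof}

We use the following results for a-T-menable groups and for hyperbolic groups. The assembly map with coefficients in $C^0(T)$ is bijective for every unconditional completion, in particular for $\ell^1_\kappa$ (Lafforgue \cite{La1}, with \cite{MY} in the hyperbolic case). Its composite with the inclusion into $\cC$ is the Baum--Connes map, which is also bijective \cite{HK,La2}. Hence for these groups
\begin{equation}\label{e:bost}
K_0(\ell^1_\kappa)\longrightarrow K_0(\cC)\quad\text{is bijective for all }\kappa\ge0.
\end{equation}
Take any $\kappa'>\kappa_\Phi$. The composite
$$K_0(\cC)\cong K_0(\ell^1_{\kappa'})\to K_0(\cB_{\kappa'})\xrightarrow{\ \Phi_*\ }\CC$$
does not depend on $\kappa'$, and we denote it again by $\Phi_*$.

\begin{theorem}\label{t:small}
Let $\Gamma$ be a-T-menable or hyperbolic, acting arbitrarily on $T$. Let $\Phi$ have at most exponential growth, and assume Hypothesis A. For every $\kappa>\kappa_\Phi+v_\Gamma$ there is a $\kappa$-admissible $A$ with $\sfl(D_0,D_0+A)=0$. The number
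$$\widetilde\eta^{\,\rm ren}_\Phi(D_0)=\widetilde\eta_\Phi(D_0,A)$$
does not depend on $\kappa$ or on such $A$. The index class $\Ind D^+\in K_0(C^0(T)\rtimes_r\Gamma)$ satisfies
$$\Phi_*(\Ind D^+)=\AS-\tfrac12\,\widetilde\eta^{\,\rm ren}_\Phi(D_0).$$
If $\gap(D_0)>c_\rho(\kappa_\Phi+v_\Gamma)$, then $\widetilde\eta^{\,\rm ren}_\Phi(D_0)=\langle\widetilde\eta_{<e>},\Phi\rangle$.
\end{theorem}
\begin{proof}
By \eqref{e:incl} and \eqref{e:bost}, the map $K_0(\cB_\kappa)\to K_0(\cC)$ is onto. So Proposition \ref{p:all} gives a $\kappa$-admissible $A$ whose index in $K_0(\cC)$ is $\Ind D^+$. By \eqref{e:rel}, this condition is equivalent to $\sfl(D_0,D_0+A)=0$.

Choose $\kappa_\Phi<\kappa'<\kappa-v_\Gamma$. The inclusions $\cB_\kappa\subset\ell^1_{\kappa'}\subset\cB_{\kappa'}$ show that $\Ind_\Phi(D^+,A)=\Phi_*(\Ind D^+)$ for every such $A$. Theorem \ref{t:main} now gives the formula, and the formula gives the independence of the choices. Under the last assumption we may take $A=0$.
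\end{proof}

\begin{thebibliography}{CWXY}

\bibitem[BC]{BC} J.-M. Bismut and J. Cheeger, {\it Families index for manifolds with boundary, superconnections, and cones, I and II}, J. Funct. Anal. 89 and 90 (1990).

\bibitem[CWXY]{CWXY} X. Chen, J. Wang, Z. Xie and G. Yu, {\it Delocalized eta invariants, cyclic cohomology and higher rho invariants}, arXiv:1901.02378.

\bibitem[Co]{Co} A. Connes, {\it Noncommutative Geometry}, Academic Press, 1994.

\bibitem[Da]{Da} E. B. Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem[F+]{FF} H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi and M. Yamashita, {\it The Atiyah--Patodi--Singer index and domain-wall fermion Dirac operators}, Comm. Math. Phys. 380 (2020).

\bibitem[GL]{GL} A. Gorokhovsky and J. Lott, {\it Local index theory over \'etale groupoids}, J. reine angew. Math. 560 (2003); arXiv:math/0106035.

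\bibitem[GMP]{GMP} A. Gorokhovsky, H. Moriyoshi and P. Piazza, {\it A note on the higher Atiyah--Patodi--Singer index theorem on Galois coverings}, arXiv:1410.6564.

\bibitem[HK]{HK} N. Higson and G. Kasparov, {\it $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem[La1]{La1} V. Lafforgue, {\it $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002).

\bibitem[La2]{La2} V. Lafforgue, {\it La conjecture de Baum--Connes \`a coefficients pour les groupes hyperboliques}, J. Noncommut. Geom. 6 (2012).

\bibitem[LP]{LP} E. Leichtnam and P. Piazza, {\it Etale groupoids, eta invariants and index theory}, arXiv:math/0308184, August 2003.

\bibitem[LP2]{LP2} E. Leichtnam and P. Piazza, {\it The $b$-pseudodifferential calculus on Galois coverings and a higher Atiyah--Patodi--Singer index theorem}, M\'em. Soc. Math. France 68 (1997).

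\bibitem[LP3]{LP3} E. Leichtnam and P. Piazza, {\it Spectral sections and higher Atiyah--Patodi--Singer index theory on Galois coverings}, Geom. Funct. Anal. 8 (1998).

\bibitem[LP4]{LP4} E. Leichtnam and P. Piazza, {\it Cut-and-paste on foliated bundles}, arXiv:math/0407401.

\bibitem[Lo]{Lo} J. Lott, {\it Higher eta-invariants}, $K$-Theory 6 (1992).

\bibitem[MP]{MP} R. B. Melrose and P. Piazza, {\it Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997).

\bibitem[MY]{MY} I. Mineyev and G. Yu, {\it The Baum--Connes conjecture for hyperbolic groups}, Invent. Math. 149 (2002).

\bibitem[MoP]{MoP} H. Moriyoshi and P. Piazza, {\it Eta cocycles, relative pairings and the Godbillon--Vey index theorem}, arXiv:1102.2876.

\bibitem[OAI]{OAI} OpenAI, {\it A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint, September 2026.

\bibitem[Wa]{Wa} C. Wahl, {\it The Atiyah--Patodi--Singer index theorem for Dirac operators over $C^*$-algebras}, Asian J. Math. 17 (2013).

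\bibitem[WXY]{WXY} J. Wang, Z. Xie and G. Yu, {\it $l^1$-higher index, $l^1$-higher rho invariant and cyclic cohomology}, arXiv:2206.09913.

\bibitem[Yu]{Yu} G. Yu, {\it The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. 147 (1998).

\end{thebibliography}

\end{document}
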